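\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmone}{Theorem \ref{tower}}
\newtheorem*{thmtwo}{Theorem \ref{wedge}}
\newtheorem*{thmthree}{Theorem \ref{hyper}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lefschetz Hyperplane Theorems for non-Archimedean Projective Varieties}
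\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Lefschetz hyperplane theorem with finite coefficients for Berkovich analytifications of arbitrary smooth projective varieties, in every characteristic. A variety $Y$ of dimension $n+1$ has a tower of smooth ample divisors $X_k$ such that, in degrees less than $n$, the singular cohomology of the topological spaces $X_k^{an}$ converges to the \'etale cohomology of $Y$. Over the field of Puiseux series we also study a single divisor. In particular we determine, up to a wedge of spheres of top dimension, all homotopy types of analytifications of smooth hypersurfaces in projective space.
\end{abstract}

\section{Introduction}

We prove a Lefschetz hyperplane theorem with finite coefficients for the Berkovich analytification of an arbitrary smooth projective variety. The theorem concerns a sequence of hyperplane sections, and what the sequence recovers is the \'etale cohomology of the variety.

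Let $K$ be a complete field with a non-trivial non-Archimedean norm. Let $Y$ be a smooth, geometrically connected, projective $K$-variety of dimension $n+1\geq 2$, and let $L$ be a very ample line bundle on $Y$. By a \textbf{hyperplane section} we mean a smooth member of $|NL|$ for some $N\geq 1$. A \textbf{tower} is a sequence of hyperplane sections $X_k$, with compact neighborhoods $W_k$ of $X_k^{an}$ in $Y^{an}$, such that $W_{k+1}\subset W_k$ and each inclusion $X_k^{an}\hookrightarrow W_k$ is a homotopy equivalence. A tower determines maps $X_{k+1}^{an}\to X_k^{an}$ up to homotopy.

\begin{maintheorem}[Lefschetz for towers]\label{tower}
Suppose that $K$ is algebraically closed or has a countable dense subset. Then $Y$ has a tower $(X_k)$ with the following properties.
\begin{enumerate}
\item For $i<n$ and $m$ invertible in $K$, the maps
\[H^i(X_k^{an},\Z/m)\longrightarrow H^i_{\et}(X_k,\Z/m)\cong H^i_{\et}(Y,\Z/m)\]
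from singular to \'etale cohomology are compatible for large $k$, and they induce an isomorphism
\[\varinjlim_k H^i(X_k^{an},\Z/m)\cong H^i_{\et}(Y,\Z/m).\]
\item Every finite \'etale cover of $Y$ restricts to a topological covering space of $X_k^{an}$ for all large $k$.
\end{enumerate}
\end{maintheorem}

\noindent Thus every \'etale class of degree $i<n$ comes from the skeleton of some hyperplane section. Moreover, a class in $H^i(Y^{an},\Z/m)$ survives on all hyperplane sections exactly when it is non-zero in \'etale cohomology. For $n\geq 2$, part (2) and Grothendieck's Lefschetz theorem identify $\pi_1^{\et}(Y)$ with the inverse limit of the profinite completions of the groups $\pi_1(X_k^{an})$. For instance, a Jacobian of dimension $g\geq 3$ over $\C_p$ with good reduction has a contractible analytification, yet the tower recovers its full Tate module.

With rational coefficients the situation is different. Berkovich showed that the topological space sees only the weight zero part of cohomology \cite{Ber00}, and it follows that $H^i(Y^{an},\Q)\cong H^i(X^{an},\Q)$ for $i<n$ and every hyperplane section $X$. Payne gave an example, built from an elliptic curve and a point of order two, in which this fails over $\Z$ \cite[Example 16]{Pay15}. Shen proved that it does hold over $\Z$, and for homotopy groups, for the theta divisor of a Jacobian \cite{She16}. Other known Lefschetz theorems in this area concern locally matroidal tropical varieties \cite{AB14} and the rational cohomology of dual complexes \cite{Bur26}. Theorem \ref{tower} shows that the torsion in Payne's example is part of a general phenomenon, governed by \'etale cohomology.

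\subsection{A single hyperplane section} We next ask which homotopy types can occur for one divisor. Let $F$ be the field of complex Puiseux series, and take analytifications over its completion. A map is \textbf{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$.

\begin{maintheorem}\label{wedge}
Let $Y$ be defined over $F$, with $n\geq 2$. Let $P$ be a simply connected CW-complex such that $\pi_i(P)$ is finite for $i<n$ and zero for $i\geq n$. Then there are a hyperplane section $X$ and an $n$-connected map $X^{an}\to Y^{an}\vee P$ whose projection to $Y^{an}$ is homotopic to the inclusion.
\end{maintheorem}

\noindent So the integral Lefschetz theorem for a single divisor fails on every variety of dimension at least four, and Shen's theorem does not extend to multiples of the theta class. For projective space we obtain a classification.

\begin{maintheorem}\label{hyper}
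Let $\Sigma$ be a finite CW-complex of dimension at most $n$, with $n\geq 2$. The following are equivalent.
\begin{enumerate}
\item There is a smooth hypersurface $X\subset\PP^{n+1}_F$ such that $X^{an}$ is homotopy equivalent to the wedge of $\Sigma$ with finitely many $n$-spheres.
\item $\Sigma$ is simply connected and $\widetilde H_i(\Sigma,\Q)=0$ for $i<n$.
\end{enumerate}
\end{maintheorem}

\noindent Equivalently, these are the dual complexes of semistable degenerations of hypersurfaces. Koll\'ar realized every finite complex as a dual complex when the ambient variety is allowed to vary \cite{Kol14}. For hypersurface singularities that are general with respect to their Newton polyhedra, Stepanov and Payne found no intermediate homology \cite{Ste06,Pay13}. The implication (1)$\Rightarrow$(2) is standard, and the new part is its converse.

\subsection{Points with large Galois groups} Both kinds of results come from steering a divisor away from points whose completed residue field has a non-trivial Galois group. For Theorem \ref{tower} we avoid all such points in the limit, so that on $\bigcap_k W_k$ the \'etale topology and the ordinary topology have the same cohomology. The divisors are cut out by norms. This uses the idea behind Lang's normic forms \cite{Lan52}, and the nested construction is modeled on Wermer's sets in complex analysis \cite{Wer82}.

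For Theorems \ref{wedge} and \ref{hyper} we keep a prescribed set of such points. We show that $P$ is approximated by the orbit space of a finite group acting on a contractible complex, and we then realize this action using a Galois cover of a curve. Symmetric products and finite quotients play a role similar to the one they have in \cite{She16}.

\begin{remark} Theorems \ref{wedge} and \ref{hyper} use semistable reduction, which is why they are stated over $F$. We do not control the number of spheres in Theorem \ref{hyper}, and for general $Y$ we do not classify the homotopy types of all hyperplane sections.
\end{remark}

In \S\ref{sec back} we collect facts about analytifications, and in \S\ref{sec tower} we prove Theorem \ref{tower}. The result on orbit spaces is in \S\ref{sec orbit}. In \S\ref{sec poly} we approximate the complement of an analytic polyhedron by a hyperplane section, and in \S\ref{sec domain} we build polyhedra from group actions. Theorems \ref{wedge} and \ref{hyper} are deduced in \S\ref{sec final}.

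\section{Tubes and \'Etale Cohomology}\label{sec back}

We write $\HH(x)$ for the completed residue field at $x\in Y^{an}$. Cohomology of compact Hausdorff spaces is sheaf cohomology. It agrees with singular cohomology when the space has the homotopy type of a finite complex.

\subsection{Tubes} Fix a basis $(\ell_j)$ of $H^0(Y,L)$, and put $\|f\|=|f|/\max_j|\ell_j|^N$ for a section $f$ of $L^N$. A \textbf{tube} around $X=\{f=0\}$ is a set $\{\|f\|\leq\epsilon\}$ with $\epsilon\in|K^*|$. The tubes form a basis of neighborhoods of $X^{an}$.

\begin{lemma}\label{tubes} The space $X^{an}$ has the homotopy type of a finite complex, and its inclusion in any sufficiently small tube is a homotopy equivalence. If $K$ is algebraically closed, then extending $K$ changes the homotopy type of neither $X^{an}$ nor a tube.
\end{lemma}

\begin{proof} By \cite[Theorems 11.1.1 and 14.2.1]{HL16}, there is a deformation retraction of $Y^{an}$ that preserves $\|f\|$ and whose image is homeomorphic to a compact semi-algebraic set on which $\|f\|$ is semi-algebraic. The small sublevel sets of a continuous non-negative semi-algebraic function on a compact set deformation retract onto its zero set. The last statement is \cite[Theorem 14.2.3]{HL16}.
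\end{proof}

\subsection{\'Etale cohomology of compact subsets} Fix $m$, and omit the coefficients $\Z/m$ from the notation. Let $\mathcal K$ be the derived direct image of $\Z/m$ from the \'etale site of $Y^{an}$ to the underlying topological space. Its stalk at $x$ computes the Galois cohomology of $\HH(x)$ \cite[Proposition 4.2.4]{Ber93}. For a compact subset $S\subset Y^{an}$, put $H^i_{\et}(S)=H^i(S,\mathcal K|_S)$. There is a natural map $\iota:H^i(S)\to H^i_{\et}(S)$, and we use three facts.
\begin{enumerate}
\item[(a)] Both $H^i$ and $H^i_{\et}$ take decreasing intersections of compact sets to direct limits. This holds for the cohomology of any bounded below complex of sheaves.
\item[(b)] If $\HH(x)$ is separably closed for all $x\in S$, then $\iota$ is an isomorphism. This follows from the description of the stalks.
\item[(c)] If $X\subset Y$ is a closed subvariety, then $H^i_{\et}(X^{an})=H^i_{\et}(X)$. The description of the stalks identifies $\mathcal K|_{X^{an}}$ with the analogous complex for $X$, and one applies the comparison theorem for proper varieties \cite[\S7.1]{Ber93}.
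\end{enumerate}

\section{Lefschetz for Towers}\label{sec tower}

\subsection{Avoiding inert points}

\begin{definition} A compact set $S\subset Y^{an}$ is \textbf{inert} if there are an affine open $V\subset Y$ with $S\subset V^{an}$, and a finite \'etale cover $V'\to V$ of degree $d\geq n+2$, such that every point of $S$ has exactly one preimage in $V'^{an}$.
\end{definition}

\begin{lemma}\label{avoid} Let $S$ be inert, let $X$ be a hyperplane section, and let $W$ be an open neighborhood of $X^{an}$. Then $W\setminus S$ contains the analytification of a hyperplane section.
\end{lemma}

\begin{proof} Let $f\in H^0(Y,L^N)$ define $X$, and let $\pi:Y'\to Y$ be the normalization of $Y$ in $V'$. For large $M$, the sheaf $\pi_*\mathcal O_{Y'}\otimes L^{NM}$ is globally generated. On $V$ it is locally free of rank $d>\dim V$. Hence its sections without zeros on $V$ contain a non-empty Zariski open set, and are dense for the norm topology. Choose such a section $g$ close to $\pi^*f^M$.

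Since $Y$ is normal, $g$ has a norm $\Nm(g)\in H^0(Y,L^{NMd})$, and this is close to $f^{Md}$. The function $\|f\|$ is bounded below on the compact set $Y^{an}\setminus W$, so we may assume that $\Nm(g)$ has no zero there. At a point $x\in S$, the fiber of $\pi_*\mathcal O_{Y'}$ is a field extension of $\HH(x)$, and the value of $g$ is a non-zero element of this field. Its norm is therefore non-zero. Having no zero on the compact set $S\cup(Y^{an}\setminus W)$ is an open condition on sections. By Bertini's theorem, a small perturbation of $\Nm(g)$ defines the required smooth divisor.
\end{proof}

\begin{lemma}\label{countable} Suppose $K$ has a countable dense subset. Then countably many inert sets cover all the points $x$ such that $\HH(x)$ is neither separably closed nor real closed.
\end{lemma}

\begin{proof} Fix a finite affine cover $(U_j)$ of $Y$. Let $R_j\subset\mathcal O(U_j)$ be the countable ring generated by a countable dense subfield of $K$ and a finite set of algebra generators. For $x\in U_j^{an}$, the fractions $a(x)/b(x)$ with $a,b\in R_j$ and $b(x)\neq0$ are dense in $\HH(x)$.

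Let $x$ be as in the statement. By the Artin--Schreier theorem, the absolute Galois group of $\HH(x)$ is infinite, so $\HH(x)$ has a separable extension of degree at least $n+2$. By Krasner's lemma, this extension is defined by a monic polynomial $p\in R_j[1/b][T]$ with $b(x)\neq0$. Let $V\subset U_j$ be the locus where $b$ and the discriminant of $p$ are invertible, and let $V'\to V$ be the cover defined by $p$. Then $x$ has exactly one preimage in $V'^{an}$.

There are countably many such covers. For each one, the map $V'^{an}\to V^{an}$ is open with Hausdorff source, so the set of points with exactly one preimage is closed in $V^{an}$. This set is a countable union of compact sets, each of which is inert.
\end{proof}

\subsection{The tower}

\begin{thmone} If $K$ is algebraically closed or has a countable dense subset, then $Y$ has a tower satisfying (1) and (2).
\end{thmone}

\begin{proof} Suppose first that $K$ has a countable dense subset. Let $S_1$ be the set of points at which $\HH(x)$ is formally real. It is closed, because by Hensel's lemma an expression of $-1$ as a sum of squares extends to a neighborhood. The section $\sum_j\ell_j^2$ has no zero on $S_1$, so there is a hyperplane section $X_1$ with $X_1^{an}\cap S_1=\emptyset$. Let $S_2,S_3,\dots$ be the inert sets of Lemma \ref{countable}.

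We choose tubes $W_k$ and divisors $X_{k+1}$ inductively. Suppose we have $X_k$, with $X_k^{an}$ disjoint from $S_k$ and, if $k>1$, contained in the interior of $W_{k-1}$. For $i<n$ and $m$ invertible in $K$, the weak Lefschetz theorem gives $H^i_{\et}(Y)\cong H^i_{\et}(X_k)$. (Over a non-closed field, combine the geometric statement with the Hochschild--Serre spectral sequence.) We thus have a map
\[c_k:H^i(X_k^{an})\to H^i_{\et}(Y).\]
For a small tube $W$ around $X_k$, Lemma \ref{tubes} identifies $H^i(W)$ with the finite group $H^i(X_k^{an})$. For each $\xi$ in this group, the classes $\iota(\xi)$ and $c_k(\xi)|_W$ agree on $X_k^{an}$. By (a), they agree on a smaller tube. So we can choose a tube $W_k$, homotopy equivalent to $X_k^{an}$, disjoint from $S_k$ and contained in $W_{k-1}$ if $k>1$, such that
\begin{equation}\label{compat}
\iota(\xi)=c_k(\xi)|_{W_k}\quad\text{for all }\xi\in H^i(W_k,\Z/m),
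\end{equation}
for all $i<n$ and all $m\leq k$ invertible in $K$. Lemma \ref{avoid} then gives $X_{k+1}$ in the interior of $W_k$ and disjoint from $S_{k+1}$.

Let $W_\infty=\bigcap_kW_k$. This compact set misses every $S_k$. Hence $\HH(x)$ is separably closed for all $x\in W_\infty$.

Fix $m$ and $i<n$. Restricting \eqref{compat} to $X_{k+1}^{an}$ shows that the maps $c_k$ are compatible for $k\geq m$. By (a) they define a map $c$, and we obtain
\[\varinjlim_kH^i(X_k^{an})=H^i(W_\infty)\xrightarrow{\ c\ }H^i_{\et}(Y)\xrightarrow{\ \mathrm{res}\ }H^i_{\et}(W_\infty).\]
By \eqref{compat} the composition is $\iota$, which is an isomorphism by (b). The map $\mathrm{res}$ is injective: a class that vanishes on $W_\infty$ vanishes on some $W_k$, hence on $X_k$, and hence is zero. Therefore $c$ is an isomorphism. This proves (1).

Consider a finite \'etale cover of $Y$ of degree $d$. The set of points of $Y^{an}$ with $d$ preimages is open, and over this set the cover is a topological covering. The set contains $W_\infty$, so it contains $W_k$ for large $k$. This proves (2).

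Finally, let $K$ be any algebraically closed field. Then $(Y,L)$ is defined over a complete, algebraically closed, non-trivially valued subfield with a countable dense subset. Construct the tower over this subfield and extend scalars. The homotopy types of the divisors and the tubes are unchanged, by Lemma \ref{tubes}. So are the \'etale cohomology groups and the finite \'etale covers of $Y$ and of the $X_k$. Thus (1) and (2) persist.
\end{proof}

\section{Orbit Spaces of Contractible Complexes}\label{sec orbit}

The orbit space of a finite group acting on a compact acyclic space is acyclic \cite[Theorem III.7.12]{Bre72}. In this section we show that the opposite holds for complexes of infinite dimension. For infinite groups, compare \cite{LN01}. We call a space \textbf{$\pi$-finite} if it is connected, its homotopy groups are finite, and almost all of them vanish.

\begin{theorem}\label{orbit} Let $P$ be simply connected and $\pi$-finite, and let $n\geq 1$. There are a finite group $G$, a contractible $G$-CW-complex $Z$ with a fixed vertex and finitely many cells in each dimension, and an $n$-connected map $Z/G\to P$.
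\end{theorem}

We work with simplicial sets that have finitely many simplices in each degree. Every $\pi$-finite space has a Kan model of this kind, and all the constructions below preserve the condition. Given maps $Z\to Q\leftarrow E$ to a Kan complex, we write
\[Z\times^h_QE=Z\times_QQ^{\Delta^1}\times_QE\]
for the homotopy fiber product. It commutes with taking fixed points, and with taking quotients by groups that act trivially on $Q$. Recall also that an equivariant map which is $r$-connected on the fixed set of every subgroup is $r$-connected on orbit spaces. Indeed, up to equivariant homotopy its target is obtained by attaching orbits of cells of dimension greater than $r$.

\subsection{Contractible covers} Let a finite group $G$ act on $Z$. An \textbf{$r$-cover} of $(G,Z)$ consists of a surjection of finite groups $G'\to G$ and an equivariant map $Z'\to Z$ such that $Z'/G'\to Z/G$ is $r$-connected. We call it contractible if $Z'$ is contractible. A composition of $r$-covers is an $r$-cover.

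\begin{lemma}\label{covers} If $Z$ is $\pi$-finite, then $(G,Z)$ has a contractible $r$-cover for every $r\geq1$.
\end{lemma}

\begin{proof} Let $(\mathrm A_r)$ be the statement of the lemma for a given $r$. Let $(\mathrm E_r)$ be its special case for the trivial group acting on $K(\Lambda,j)$, where $\Lambda$ is a finite abelian group and $j\geq2$. A point proves $(\mathrm E_1)$. We show that $(\mathrm E_r)\Rightarrow(\mathrm A_r)\Rightarrow(\mathrm E_{r+1})$.

\emph{Step 1: $(\mathrm E_r)$ implies $(\mathrm A_r)$.} We use induction on the sum of the degrees $i$ for which $\pi_i(Z)\neq0$. Let $j$ be the least such degree. If $j=1$, pass to the universal cover, with the group of all lifts of elements of $G$. This does not change the orbit space.

Suppose $j\geq2$, and put $\Lambda=\pi_j(Z)$ and $Q=K(\Lambda,j)$. Choose $\alpha:Z\to Q$ inducing the identity on $\pi_j$, and a contractible $r$-cover $(G_0,E)$ of $Q$. The map $z\mapsto(\alpha(g^{-1}z))_g$ from $Z$ to $\prod_GQ$ is equivariant. The wreath product $G_0\wr G$ acts on
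\[Z'=Z\times^h_{\prod_GQ}\textstyle\prod_GE,\]
and the quotient of $Z'$ by $\prod_GG_0$ is $Z\times^h_{\prod_GQ}\prod_G(E/G_0)$. For a subgroup $H\subset G$, the map from the $H$-fixed set of this quotient to $Z^H$ is a homotopy pullback of $\prod_{G/H}(E/G_0)\to\prod_{G/H}Q$. It is therefore $r$-connected, and so $Z'\to Z$ is an $r$-cover.

As a space, $Z'$ is the homotopy fiber of $Z\to\prod_GQ$, a map that is injective on $\pi_j$. Hence $Z'$ is connected, $\pi_j(Z')=0$, the group $\pi_{j-1}(Z')$ is finite, and the other homotopy groups are those of $Z$. The sum of the degrees has decreased.

\emph{Step 2: $K(\Lambda,2)$ has contractible $r$-covers for all $r$.} Let $E\Lambda$ be a contractible simplicial abelian group containing $\Lambda$, and put $B\Lambda=E\Lambda/\Lambda$. Let $J$ be the join of $N$ copies of $E\Lambda$, formed as the homotopy colimit of the partial products. The diagonal action of $E\Lambda$ on $J$ commutes with the factorwise action of $\Lambda^N$. So $B\Lambda$ and $\Lambda^N$ have commuting actions on $J/\Lambda$.

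The inclusion $B\Lambda\to J/\Lambda$ of the first factor is a $B\Lambda$-equivariant weak equivalence, because $J$ is contractible and $\Lambda$ acts freely. Hence the bundle over $K(\Lambda,2)$ with fiber $J/\Lambda$, associated with the universal principal $B\Lambda$-bundle, has a contractible total space. Its quotient by $\Lambda^N$ is a bundle whose fiber is the join of $N$ copies of $B\Lambda$. This fiber is $(N-2)$-connected, and we take $N$ large.

\emph{Step 3: $(\mathrm A_r)$ implies $(\mathrm E_{r+1})$.} By Step 2 we may assume $j\geq3$. Let $M$ be a Postnikov section, in a very high degree, of the Moore space whose only reduced homology group is $\Lambda$ in degree $j-1$. Then $M$ is $\pi$-finite, and it has a contractible $r$-cover $(G,Z)$. Write $S$ for unreduced suspension, and put $Q=SZ/G=S(Z/G)$. The space $Q$ is simply connected, and $Q\to SM$ is $(r+1)$-connected.

Compose this map with the fundamental class $SM\to K(\Lambda,j)$, whose target is a simplicial abelian group. Addition gives a map $\Sym^\infty(Q)\to K(\Lambda,j)$. By the Dold--Thom theorem $\pi_i\Sym^\infty(Q)=\widetilde H_i(Q,\Z)$, so this map is $(r+1)$-connected. For large $d$ its restriction to $\Sym^d(Q)$ is also $(r+1)$-connected, since the connectivity of $\Sym^d(Q)\to\Sym^\infty(Q)$ tends to infinity \cite[Theorem 1.3]{Kal08}. Finally, $\Sym^d(Q)$ is the quotient of the contractible space $(SZ)^d$ by $G\wr S_d$.
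\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}] Take a contractible $n$-cover $(G_0,Z_0)$ of $P$, and let $Z_1=Z_0\times_P^h\ast$. Then $Z_1$ is equivalent to the loop space of $P$, so it is $\pi$-finite. The quotient $Z_1/G_0$ is the homotopy fiber of $Z_0/G_0\to P$, so it is $(n-1)$-connected. Take a contractible $n$-cover $(G,Z_2)$ of $(G_0,Z_1)$. Then $Z_2/G$ is $(n-1)$-connected.

Let $Z$ be the mapping cone of $Z_2\to Z_0$. It is contractible, and $G$ fixes the cone point. The map $Z_2/G\to P$ is null-homotopic, so $Z_0/G_0\to P$ extends to $Z/G$. The extension is $n$-connected because $Z_0/G_0\to Z/G$ is.
\end{proof}

\subsection{Changing the free cells} The next lemma says that only the $(n-1)$-skeleton of $Z$ needs to be realized geometrically.

\begin{lemma}\label{free} Keep the notation of Theorem \ref{orbit}, and let $A$ be the $(n-1)$-skeleton of $Z$. Let $B$ be a $G$-CW-complex with an invariant subcomplex $A'$ that is equivariantly homotopy equivalent to $A$. Suppose that $G$ acts freely on $B\setminus A'$ and that $\widetilde H_i(B,\Z)=0$ for $i<n$. Then there is a map $B/G\to P$ that is bijective on $H_i$ for $i<n$ and surjective on $H_n$.
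\end{lemma}

\begin{proof} Gluing along a cellular equivalence $A'\to A$, we may assume $A'=A$. Since $Z$ is contractible and the remaining cells are free, the inclusion of $A$ extends to a cellular equivariant map $B\to Z$. Let $C_\bullet$ be the mapping cone of $C_\bullet(B,A)\to C_\bullet(Z,A)$. It is exact in degrees at most $n$, and its terms of degree less than $n$ are free $\Z G$-modules. So it splits below degree $n$. Taking coinvariants is right exact, so $(C_\bullet)_G$ is also exact in degrees at most $n$. This complex computes the relative homology of $B/G\to Z/G$. Now compose with $Z/G\to P$.
\end{proof}

\section{Complements of Analytic Polyhedra}\label{sec poly}

From now on $Y$ is defined over the field $F$ of complex Puiseux series in $t$, and $n\geq2$.

\begin{definition} A \textbf{polyhedron} in $Y^{an}$ is a relatively compact subset of $U^{an}$ of the form $\{|f_1|<1,\dots,|f_r|<1\}$, where $U\subset Y$ is the non-vanishing locus of a section of a positive power of $L$ and $f_j\in\mathcal O(U)$. All data are defined over $F$.
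\end{definition}

\begin{theorem}\label{poly} Let $W\subset Y^{an}$ be the complement of a polyhedron. Then $W$ has the homotopy type of a finite complex. There are a hyperplane section $X$ and an $n$-connected map $X^{an}\to W$ whose composition with $W\hookrightarrow Y^{an}$ is homotopic to the inclusion.
\end{theorem}

\noindent When the polyhedron is empty, this reduces to the familiar computation of the dual complex of a general ample divisor, in the spirit of \cite{Dan75}.

\subsection{Skeletons} Let $\mathcal Y$ be a proper strictly semistable model of $Y$ over $\C[\![t]\!]$, with dual complex $\Delta$. By \cite[\S5]{Ber99}, there is a retraction $\rho:Y^{an}\to\Delta$, and $\rho^{-1}(S)$ deformation retracts onto $S$ for every $S\subset\Delta$. Two extensions of a line bundle to $\mathcal Y$ define two metrics. The logarithm of their ratio factors through $\rho$ and is affine on each simplex. An open simplex $\sigma$ corresponds to a locally closed stratum $Y_\sigma$ of the special fiber, of dimension $n+1-\dim\sigma$.

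\subsection{Proof of Theorem \ref{poly}} Replace $L$ by a power, and write $f_j=s_j/s_0$ with $s_0,\dots,s_r\in H^0(Y,L)$ and $U=\{s_0\neq0\}$. By relative compactness, we can add small multiples of a basis of $H^0(Y,L)$ to the list without changing the polyhedron. So we may assume that $s_1,\dots,s_r$ have no common zero, and
\[W=\{|s_0|\leq\max_{j\geq1}|s_j|\}.\]

\emph{The model.} Apply the semistable reduction theorem \cite{KKMS73} to the closure of $Y$ in a suitable product of projective spaces. After replacing $t$ by a root, we obtain a projective strictly semistable model $\mathcal Y$ on which $(s_1:\dots:s_r)$ and $(s_0:\dots:s_r)$ extend to morphisms. It is produced by base change, normalization, and blowing up ideals supported on the special fiber. So some power $L^a$ extends to a very ample line bundle $\mathcal A$.

Let $\mathcal L$ be the extension of $L$ generated by $s_1,\dots,s_r$. The function $\theta=\log\max(1,\|s_0\|_{\mathcal L})$ factors through $\rho$ and is affine on simplices. Thus $W=\rho^{-1}(\Delta_0)$, where $\Delta_0$ is the full subcomplex on the vertices with $\theta=0$. In particular $W$ is homotopy equivalent to $\Delta_0$.

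Let $\chi$ be the logarithm of the ratio of the metrics of $\mathcal A$ and $\mathcal L^a$. Multiplying $\mathcal A$ by a power of $t$, we may assume $\chi<0$. For $N>a$, the line bundle $\mathcal M=\mathcal A\otimes\mathcal L^{N-a}$ is a very ample extension of $L^N$. Put $\psi=N\theta+\chi$, and take $N$ so large that $\psi>0$ at every vertex outside $\Delta_0$. Since $\psi<0$ on $\Delta_0$, the set $\Pi=\{\psi\leq0\}\subset\Delta$ deformation retracts onto $\Delta_0$. We give $\Pi$ the polyhedral structure whose open cells are the non-empty sets
\[\sigma\cap\{\psi<0\}\qquad\text{and}\qquad\sigma\cap\{\psi=0\}.\]

If $\sigma\subset\Delta_0$, then near $Y_\sigma$ the section $s_0^N$ is a regular section of $\mathcal M$ that vanishes on the special fiber. If $\sigma\not\subset\Delta_0$, then near $Y_\sigma$ the section $s_0$ generates the line bundle spanned by $s_0,\dots,s_r$. In that case $s_0^N=uz^\alpha$, where $u$ is a local generator of $\mathcal M$ and $z^\alpha$ is a Laurent monomial in local equations of the components through $Y_\sigma$. On $\sigma$ we have $\log|z^\alpha|=\psi$.

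After a further base change, \cite{KKMS73} gives a strictly semistable toroidal modification $\mathcal Y'$ whose dual complex subdivides $\Delta$ and contains $\{\psi=0\}$ as a subcomplex. For an open simplex $\tau\subset\sigma$ of the subdivision, the stratum $Y'_\tau$ is a torsor under a torus over $Y_\sigma$. On $\mathcal Y'$, the sheaf $\mathcal M$ and the section $s_0^N$ together generate a line bundle $\mathcal M'$.

\emph{The divisor.} Choose $b\in H^0(\mathcal Y,\mathcal M)$ whose reduction $\bar b$ is transverse to all strata of $\mathcal Y$. Let $\mathcal X\subset\mathcal Y'$ be the zero scheme of the section $b-s_0^N$ of $\mathcal M'$. We compute $\mathcal X\cap Y'_\tau$ for $\tau\subset\sigma$.

If $\psi>0$ on $\tau$, then the intersection is empty.

If $\psi<0$ on $\tau$, then it is the preimage of $\{\bar b=0\}\subset Y_\sigma$. This is smooth. It is non-empty and connected if $\dim\sigma\leq n-1$, non-empty if $\dim\sigma=n$, and empty if $\dim\sigma=n+1$.

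Suppose $\psi=0$ on $\tau$. Then $\psi$ is not constant on $\sigma$, so $\alpha$ is non-zero modulo $(1,\dots,1)$. Write its class as $e$ times a primitive class. Then $z^\alpha=w^e$, where $w$ is a monomial times a power of $t$. The function $w$ depends only on $\sigma$, and it restricts to a coordinate on the torus fibers of $Y'_\tau$. The intersection has equation $\bar b=uw^e$. It is smooth, and it is a torsor under a torus over the cyclic \'etale cover $w^e=\bar b/u$ of $Y_\sigma\setminus\{\bar b=0\}$. If $\dim\sigma\leq n$, then $\bar b$ has a simple zero on $Y_\sigma$, so this cover is connected. If $\dim\sigma=n+1$, it consists of $e$ points.

Thus $\mathcal X$ is transverse to all strata. It is therefore a strictly semistable model of a hyperplane section $X$. Its dual complex has one simplex over $\tau$ for each component of $\mathcal X\cap Y'_\tau$. Our description of these components depends only on the cell of $\Pi$ containing $\tau$, and within that cell it is compatible with passing to faces. Hence the dual complex of $\mathcal X$ consists of the $(n-1)$-skeleton of $\Pi$ together with at least one copy of each $n$-cell of $\Pi$. Its map to $\Pi$ is therefore $n$-connected. Up to homotopy, this map is the inclusion $X^{an}\subset\rho^{-1}(\Pi)$. Since $W\subset\rho^{-1}(\Pi)$ is a homotopy equivalence, the theorem follows. \qed

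\section{Polyhedra from Group Actions}\label{sec domain}

\begin{proposition}\label{domain} Let $G$ be a non-trivial finite group, let $A$ be a finite $G$-CW-complex of dimension at most $n-1$ with a fixed vertex, and let $\nu\geq0$. There are a bounded subset of $(\A^{n+1})^{an}$ that is a polyhedron in $(\PP^{n+1})^{an}$, with complement $W$, and a finite $G$-CW-complex $B$, such that:
\begin{enumerate}
\item $G$ acts freely on $B$ outside an invariant subcomplex $A'$ that is equivariantly homotopy equivalent to $A$;
\item $\widetilde H_i(B,\Z)=0$ for $i<n$, and the $n$-th Betti number of $B/G$ is at least $\nu$;
\item there is a map $W\to B/G$ inducing isomorphisms on integral cohomology.
\end{enumerate}
\end{proposition}

We first place $A$ in a product of trees. We then place the trees in discs lying over the generic point of a curve with a $G$-cover. Finally, we embed the product of this curve and a polydisc in affine space.

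\subsection{Products of trees} Up to equivariant homotopy equivalence, we may assume that $A$ is the barycentric subdivision of a finite simplicial $G$-complex of dimension at most $n-1$. Its vertices then have an invariant coloring $v\mapsto c(v)\in\{1,\dots,n\}$ that is injective on each simplex, and there is a fixed vertex $\ast$ of color $1$. Let $T$ be the cone with apex $o$ over the vertex set, with one more edge joining $\ast$ to a new fixed leaf $\infty$.

Identify a simplex $\sigma$ with the set of $u\in T^n$ such that $u_{c(v)}\in[o,v]$ for $v\in\sigma$, the other coordinates equal $o$, and $u_{c(v)}=v$ for at least one $v\in\sigma$. This embeds $A$ equivariantly as a cubical subcomplex of $T^n$. Add the segment $[\ast,\infty]\times\{o\}^{n-1}$, and call the result $A_1$. It meets the set
\[\partial=\{u\in T^n:u_i=\infty\text{ for some }i\}\]
only at $(\infty,o,\dots,o)$.

Divide every edge of $T$ into five equal parts. Let $\kappa:T\to T$ collapse the two outer fifths of each edge and stretch the rest. Put $A_2=(\kappa^n)^{-1}(A_1)$. The linear homotopy from the identity to $\kappa$ shows that $A_1\subset A_2$ is an equivariant homotopy equivalence. Also, $A_2\cap\partial=\{\infty\}\times\kappa^{-1}(o)^{n-1}$ is equivariantly contractible. Hence $A'=A_2/(A_2\cap\partial)$ is equivariantly homotopy equivalent to $A$.

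Form a larger tree $\widehat T$ by attaching leaves $(v,g)$, for $g\in G$, to every vertex $v\neq\infty$ of the subdivided tree. The group $G$ permutes the set $H$ of these new leaves freely. We regard $\infty$ as the root, and write $d(v)$ for the number of edges between $v$ and $\infty$.

\subsection{The domain} Choose a smooth plane curve $C$ over $\C$ with a connected \'etale Galois cover $C'\to C$ of group $G$. Any curve of large genus has such a cover. Choose an equivariant injection $v\mapsto\beta_v$ from the vertices $v\neq\infty$ of $\widehat T$ to $\C(C')$, with $\beta_v=0$ at the neighbor of $\infty$. This is possible because every subgroup of $G$ is the stabilizer of infinitely many functions. For $h\in H$, put
\[a_h=\sum_v\beta_v\,t^{d(v)-1},\]
where $v\neq\infty$ runs over the path from $\infty$ to $h$.

Write $C$ in affine coordinates as $f(x,y)=0$, with $f$ monic in $y$. Choose a finite set $\{\lambda_j\}\subset\C$ containing all finite values of $x$ over which $C$ ramifies, some $\beta_v$ has a pole, or some difference $\beta_v-\beta_w$ with $v\neq w$ has a zero. Include also $\nu+1$ other values, which we call \textbf{regular}. For a small rational $\delta>0$, let $\mathcal C\subset C^{an}$ and $\mathcal C'\subset C'^{an}$ be the preimages of
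\[\mathcal B=\{|x|<|t|^{-\delta},\ |x-\lambda_j|>|t|^\delta\text{ for all }j\}.\]
Then $\mathcal C'$ is the complement of finitely many closed discs in distinct residue classes. It retracts, properly and with contractible fibers, onto a star $\Gamma$. The center of $\Gamma$ is the generic point $\eta$ of the reduction, and there is one open leg for each disc. The group $G$ fixes $\eta$ and permutes the legs freely.

The functions $|\beta_v-\beta_w|$ factor through $\Gamma$. They equal $1$ at $\eta$ and on the legs over regular values, and they tend to $1$ uniformly as $\delta\to0$. So for small $\delta$ we have $|a_h|<1$ on $\mathcal C'$. Moreover, if the paths to $h$ and $h'$ separate at depth $d$, continuing to vertices $v$ and $w$, then
\[|a_h-a_{h'}|=|t|^d\,|\beta_v-\beta_w|.\]

Let $\D$ be the open unit disc. For a point of $\mathcal C'$ over $\gamma\in\Gamma$, let $T_\gamma$ be the union of the paths from the points $a_h$ to the boundary of $\D$. The map $z\mapsto(|z-a_h|)_h$ is the retraction of the disc onto $T_\gamma$. It realizes $T_\gamma$ as a subset of $[0,1)^H$ that depends only on $\gamma$. At $\eta$ and along the regular legs, $T_\gamma=\widehat T\setminus\{\infty\}$. Applying this in each coordinate gives a proper equivariant surjection
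\[\tau:\mathcal C'\times\D^n\longrightarrow S=\{(\gamma,u):\gamma\in\Gamma,\ u\in T_\gamma^n\}\]
onto a semi-algebraic set.

The fibers of $\tau$ are acyclic. Indeed, a fiber maps properly onto a fiber of $\mathcal C'\to\Gamma$. The fibers of this map are products of points and of closed discs with some residue classes removed, and these contract to their Gauss points by increasing radii.

For a vertex $v\neq\infty$ of the subdivided tree $T$, put $p_v(z)=\prod_g(z-a_{(v,g)})$. Let $e$ be an oriented edge of the original tree, with subdivision points $v_0,\dots,v_5$. Put
\[r_e=t^k\,p_{v_2}/p_{v_1},\]
where $k=0$ if $e$ points away from the root and $k=|G|$ otherwise. On $T\setminus\{\infty\}\subset T_\eta$, the function $|r_e|$ equals $1$ on the side of $v_1$ away from $v_2$, and is less than $1$ elsewhere. For a closed cube $\sigma=\prod_i\sigma_i$ of $A_1$, put
\[r_\sigma=\prod_{i=1}^n\ \prod_{e\text{ leaving }\sigma_i}r_e(z_i).\]
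On $(T\setminus\{\infty\})^n$ we have $|r_\sigma|\leq1$, with equality exactly on $(\kappa^n)^{-1}(\sigma)$.

Let $\mathcal R$ be the finite $G$-stable set of all the functions $r_\sigma$ and $t\,r_e(z_i)$. Let $\Omega'\subset\mathcal C'\times\D^n$ be the set where all $r\in\mathcal R$ are regular and satisfy $|r|<1$. Then $\Omega'=\tau^{-1}(O)$ for an invariant open semi-algebraic subset $O\subset S$. By semi-algebraic triviality, after decreasing $\delta$ we may assume that $O$ is a product over each open leg. Over a regular leg, the product structure extends to $\eta$.

We define $B$ to be the one-point compactification of $S\setminus O$, with an equivariant semi-algebraic triangulation. The action of $G$ on $S$ is free outside $\{\eta\}\times(T\setminus\{\infty\})^n$. The intersection of this set with $S\setminus O$ is $A_2\setminus\partial$. So $B$ contains $A'$, and $G$ acts freely on $B\setminus A'$. This proves part (1) of the proposition.

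\subsection{The homology of $B$} The following lemma is a Lefschetz theorem in a product of trees, similar to those of \cite{AB14}. Write $O_\gamma$ for the fiber of $O$ over $\gamma$.

\begin{lemma}\label{trees} For small $\delta$ and all $\gamma$, the group $H^i_c(O_\gamma,\Z)$ is zero for $i\neq n$ and free for $i=n$. Moreover $H^n_c(O_\eta,\Z)\neq0$.
\end{lemma}

\begin{proof} Let $T_e\subset T_\gamma$ be the convex hull of the zeros and poles of $r_e$. At $\eta$, the trees $T_e$ are pairwise disjoint, and for each $e$ the hull of the zeros is disjoint from the hull of the poles. Disjointness of hulls is expressed by strict inequalities between the numbers $|a_h-a_{h'}|$. So these properties hold for all $\gamma$ once $\delta$ is small.

The function $|r_e|$ is locally constant off $T_e$. At each vertex of $T_e$ other than a pole, there is an edge beyond which lie more poles than zeros of $r_e$. The function $|r_e|$ increases along this edge.

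Remove from $T_\gamma$ the poles of all the $r_e$. For each remaining vertex we choose an adjacent edge. If the vertex lies in some $T_e$, we choose an edge along which $|r_e|$ increases. Otherwise we choose the edge toward the root. No edge is chosen from both of its ends, and every $|r_e|$ is non-decreasing along a chosen edge. This partitions the punctured tree into half-open intervals, each consisting of a vertex and its chosen edge, and open intervals, the unchosen edges. Following chosen edges never leads back to the starting vertex. Hence the pieces can be ordered so that their initial unions are closed.

It follows that $O_\gamma$ has a filtration by closed subsets whose successive differences are the sets $O_\gamma\cap(I_1\times\dots\times I_n)$, where the $I_i$ are pieces. Suppose some $I_i$ is half-open. Every $|r|$ with $r\in\mathcal R$ is non-decreasing along $I_i$. So the projection that forgets the $i$-th coordinate has fibers that are empty or half-open intervals, and the set has no cohomology with compact support. If all the $I_i$ are open, then every $\log|r|$ is affine on their product. The set is then empty or an open convex subset of $\mathbb R^n$. This proves the first assertion.

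For the second, let $v$ be the neighbor of $\infty$ in the subdivided tree. The point $(v,\dots,v)$ is not in $A_2$, so it lies in $O_\eta$. There are $|G|\geq2$ edges from $v$ to poles, and one of them, say $I$, is unchosen. Then $O_\eta\cap I^n$ is non-empty.
\end{proof}

Decompose $O$ into $O_\eta$ and the parts over the open legs. By Lemma \ref{trees} we obtain an exact sequence
\[0\to H^n_c(O)\to H^n_c(O_\eta)\to\bigoplus_{\text{legs}}H^n_c(O_\gamma)\to H^{n+1}_c(O)\to0,\]
where $\gamma$ is a point of the leg, and $H^i_c(O)=0$ in all other degrees. The component of the middle map at a regular leg is an isomorphism. So $H^n_c(O)=0$ and $H^{n+1}_c(O)$ is free. There are at least $\nu+1$ free orbits of regular legs, so the invariant part of $H^{n+1}_c(O)$ has rank at least $\nu$.

Each $T_\gamma$ retracts properly onto a half-open interval, so $H_c^*(S)=0$. Therefore
\[\widetilde H^i(B)=H^i_c(S\setminus O)\cong H^{i+1}_c(O).\]
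This proves part (2) of the proposition.

\subsection{Embedding in affine space} The topological quotient of $\mathcal C'\times\D^n$ by $G$ is $\mathcal C\times\D^n$ (compare \cite[Theorem 6.1]{She16}). Let $\Omega$ be the image of $\Omega'$. Put
\[R=F\bigl[x,y,\textstyle\prod_j(x-\lambda_j)^{-1}\bigr]/(f),\]
and let $q\in R[z_1,\dots,z_n]$ be the product of the denominators of all the $r_e(z_i)$.

The non-leading coefficients of $\prod_{r\in\mathcal R}(Z-r)$ lie in $R[z,1/q]$. They all have absolute value less than $1$ exactly when all the $r\in\mathcal R$ do. The inequalities $|t\,r_e(z_i)|<1$ imply that $|q|>|t|^{k_0}$ on $\Omega$, for some $k_0$. Hence $\Omega$ is defined in $(\Spec R[z,1/q])^{an}$ by finitely many inequalities $|\phi_j|<1$. We include among them $|t^{k_0}/q|<1$ and the inequalities defining $\mathcal B$ and $\D^n$.

For a large integer $M$, consider the map
\[\Phi:\mathcal C\times\D^n\to(\A^{n+1})^{an},\qquad(x,y,z)\mapsto(x,\ y+t^Mz_1,\ z_2,\dots,z_n).\]
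Over $\mathcal B$, the mutual distances between the roots $y_i$ of $f(x,\cdot)$ are bounded below. So $\Phi$ is an open immersion for large $M$. Put $\zeta=f/(t^Mf_y)$. The identity $f_y/f=\sum_i(y-y_i)^{-1}$ shows that the image of $\Phi$ is
\[\Omega_0=\{x\in\mathcal B,\ |\zeta|<1,\ |z_2|<1,\dots,|z_n|<1\},\]
and that $\zeta\circ\Phi\to z_1$ uniformly as $M\to\infty$.

Lift $q$ and the $\phi_j$ to rational functions of $x,y,z$, and substitute $\zeta$ for $z_1$. This gives rational functions $\tilde q$ and $\tilde\phi_j$ on $\A^{n+1}$. As $M\to\infty$, we have $\tilde q\circ\Phi\to q$ uniformly, and $\tilde\phi_j\circ\Phi\to\phi_j$ uniformly on $\{|q|>|t|^{k_0}\}$. So for large $M$,
\[\Phi(\Omega)=\{|\tilde\phi_j|<1\text{ for all }j\}.\]
This set is bounded, and $|f_y|$, $|x-\lambda_j|$ and $|\tilde q|$ are bounded below on it. It is therefore a polyhedron in $(\PP^{n+1})^{an}$. Let $W$ be its complement.

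Define $W\to B/G$ by using $\tau$ on $\Omega_0\setminus\Phi(\Omega)$, and by sending the complement of $\Omega_0$ to the point at infinity. This is a continuous surjection of compact Hausdorff spaces, because $\tau$ is proper. The fiber over the point at infinity is acyclic, since $(\PP^{n+1})^{an}$ is contractible and $H^*_c(\mathcal C\times\D^n)=0$. Every other fiber is the quotient of a fiber of $\tau$ by a finite group, so it is acyclic by \cite[Theorem III.7.12]{Bre72}. The Vietoris--Begle theorem now gives part (3), and Proposition \ref{domain} is proved. \qed

\section{Homotopy Types of Hyperplane Sections}\label{sec final}

\subsection{Prescribing the low-dimensional homotopy type} We begin with the known restrictions.

\begin{lemma}\label{necessary} Let $X\subset\PP^{n+1}_F$ be a smooth hypersurface, with $n\geq2$. Then $X^{an}$ is homotopy equivalent to a simply connected finite complex of dimension at most $n$, and $\widetilde H_i(X^{an},\Q)=0$ for $i<n$.
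\end{lemma}

\begin{proof} After replacing $t$ by a root, $X$ has a projective strictly semistable model, and $X^{an}$ is homotopy equivalent to its dual complex $\Delta$. By Artin approximation, the same special fiber $X_0$ occurs in a semistable family $\mathcal X$ over a small complex disc whose other fibers are smooth hypersurfaces. These fibers are simply connected. So $\pi_1(\mathcal X\setminus X_0)$ is generated by a small loop around a component of $X_0$. Hence $\mathcal X$ is simply connected, and so is its deformation retract $X_0$. The natural map $\pi_1(X_0)\to\pi_1(\Delta)$ is surjective, so $\Delta$ is simply connected.

Finally, $H^i(\Delta,\Q)$ is the weight zero part of the limit mixed Hodge structure on $H^i$. It vanishes for $0<i<n$ by the classical Lefschetz theorem.
\end{proof}

\begin{proposition}\label{complement} Let $P$ be as in Theorem \ref{wedge}, and let $\nu\geq0$. There is a polyhedron $\Omega\subset(\PP^{n+1})^{an}$, bounded in $\A^{n+1}$, whose complement $W$ has an $n$-connected map to $P$ and has $n$-th Betti number at least $\nu$.
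\end{proposition}

\begin{proof} Take $G$ and $Z$ as in Theorem \ref{orbit}. We may assume $G$ is non-trivial, by adding a factor that acts trivially. Apply Proposition \ref{domain} to the $(n-1)$-skeleton of $Z$, and then apply Lemma \ref{free}. We obtain $W$, with the required Betti number, and a map $W\to P$ that is bijective on $H_i$ for $i<n$ and surjective on $H_n$. By Theorem \ref{poly} and Lemma \ref{necessary}, $W$ is simply connected. So the map is $n$-connected, by Whitehead's theorem.
\end{proof}

\begin{thmtwo} There are a hyperplane section $X\subset Y$ and an $n$-connected map $X^{an}\to Y^{an}\vee P$ whose projection to $Y^{an}$ is homotopic to the inclusion.
\end{thmtwo}

\begin{proof} Take $\Omega$ and $W$ as in Proposition \ref{complement}. After rescaling, $\Omega$ lies in the closed polydisc $\mathbb B_1$ of radius $|t|$, inside the open unit polydisc $\mathbb B$.

Choose a point of $Y(F)$, and local coordinates $s_i/s_0$ at this point given by sections of $L$. Small open balls around the point, in the affine variety $\{s_0\neq0\}$, are polyhedra. So after rescaling, these coordinates identify a polyhedron in $Y^{an}$ with $\mathbb B$. The resulting copy of $\Omega$ is a polyhedron in $Y^{an}$.

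The space $Y^{an}\setminus\Omega$ is covered by its open subsets $Y^{an}\setminus\mathbb B_1$ and $\mathbb B\setminus\Omega$. Their intersection $\mathbb B\setminus\mathbb B_1$ retracts onto its set of Gauss points, which is contractible. So there is a weak equivalence
\[Y^{an}\setminus\Omega\ \simeq\ (Y^{an}\setminus\mathbb B_1)\vee(\mathbb B\setminus\Omega).\]
The same decomposition with $\Omega$ empty shows that $Y^{an}\setminus\mathbb B_1\to Y^{an}$ is a weak equivalence. The decomposition for $\PP^{n+1}$ then shows that $\mathbb B\setminus\Omega\simeq W$. Thus $Y^{an}\setminus\Omega\simeq Y^{an}\vee W$, and the inclusion in $Y^{an}$ corresponds to the projection. The map $Y^{an}\vee W\to Y^{an}\vee P$ is $n$-connected. We conclude by applying Theorem \ref{poly}.
\end{proof}

\subsection{Hypersurfaces}

\begin{thmthree} A finite CW-complex $\Sigma$ of dimension at most $n$ is, after adding a wedge of $n$-spheres, homotopy equivalent to the analytification of a smooth hypersurface in $\PP^{n+1}_F$ if and only if it is simply connected and $\widetilde H_i(\Sigma,\Q)=0$ for $i<n$.
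\end{thmthree}

\begin{proof} The conditions are necessary by Lemma \ref{necessary}. Suppose that they hold. By Serre's theorem, $\pi_i(\Sigma)$ is finite for $i<n$. Let $\Sigma\to P$ be the Postnikov section that kills the homotopy groups of degree at least $n$, and let $b$ be the rank of $H_n(\Sigma)$. By Proposition \ref{complement} and Theorem \ref{poly}, there is a smooth hypersurface whose skeleton $\Delta$ has an $n$-connected map to $P$, and for which $H_n(\Delta)$ has rank at least $2b$.

Since $\dim\Sigma\leq n$, the map $\Sigma\to P$ lifts to $g:\Sigma\to\Delta$. This map is bijective on $H_i$ for $i<n$. Both $H_n(\Sigma)$ and $H_n(\Delta)$ are free, and both surject onto $H_n(P)$. By the relative Hurewicz theorem, the kernel $\Lambda$ of $H_n(\Delta)\to H_n(P)$ consists of the spherical classes. The group $H_n(P)$ is generated by $b$ elements. So the Smith normal form gives a decomposition $H_n(\Delta)=\Lambda_1\oplus\Lambda_2$, where $\Lambda_2\subset\Lambda$ has rank at least $b$.

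The group $H_n(\Sigma)$ is a direct summand of the group of cellular $n$-chains. By modifying $g$ on the $n$-cells, we can therefore add to $g_*$ any homomorphism $H_n(\Sigma)\to\Lambda$. We do this so that the $\Lambda_2$-component of $g_*$ is a split injection. Then $g_*$ is a split injection. Its cokernel is free, and it is generated by spherical classes because $H_n(\Sigma)$ still surjects onto $H_n(P)$. Represent a basis of the cokernel by maps from spheres. Together with $g$, they define a map
\[\Sigma\vee\bigvee S^n\longrightarrow\Delta\]
of simply connected complexes that is an isomorphism on homology. It is therefore a homotopy equivalence.
\end{proof}

\end{document}
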